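\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\setenumerate[1]{label=(\roman*),leftmargin=*}
\newcommand{\sd}{\succsim_i^{SD}}
\newcommand{\ssd}{\succ_i^{SD}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof that Envy-Free Assignment\\
under Ordinal Preferences is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the assignment of indivisible objects to agents who rank the
objects, possibly with ties. Aziz, Gaspers, Mackenzie, and Walsh proved
that deciding the existence of a weak SD envy-free, a possible envy-free,
or an SD envy-free assignment is NP-complete, settling a question of
Bouveret, Endriss, and Lang. We give a short proof of all three statements
by one reduction from Clique. It has two kinds of agents and three kinds of
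objects, and its analysis needs no case distinction. Hardness holds even
when every agent has two equivalence classes and there are exactly twice as
many objects as agents. The same instances yield the known hardness results
for binary utilities and for weakly lexicographic preferences.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In the \emph{assignment problem}, $m$ indivisible objects must all be handed
out to $n$ agents, each of whom ranks the individual objects. A natural aim
is \emph{envy-freeness}: nobody should prefer another agent's bundle to his
own. A ranking of objects orders the bundles only partially, by
\emph{stochastic dominance (SD)}, so this aim has several readings. One may
require that each agent's bundle dominates all the others (\emph{SD
envy-freeness}), that it is best for some utilities that fit his ranking
(\emph{possible envy-freeness}), or only that no other bundle strictly
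dominates it (\emph{weak SD envy-freeness}).

Aziz et al.~\cite[Theorem~11]{AGMW} showed that the existence problem is
NP-complete for all three notions. This is the result with which they
answered an open question of Bouveret et al.~\cite{BEL}, and it is the
subject of this paper. The weak notions are the delicate ones. Many pairs of
bundles are incomparable, and a reduction must exclude every assignment that
avoids envy by giving some agents a few good objects and others many poor
ones.

\paragraph{Contributions}
We prove the theorem of Aziz et al.\ in full by a simpler reduction
(Theorem~\ref{th:main}). The idea is to make the objects come in pairs. Some
objects, the \emph{prizes}, are liked by everybody, and others, the
\emph{duds}, by nobody. An agent who holds a dud cannot tolerate any pair of
two objects that he likes. Hence the prizes lie in different pairs, and no
holder of a dud likes the partner of a prize. The remaining objects are the
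edges of a graph, and each vertex is an agent who likes its incident edges.
We choose the numbers so that at least $\binom k2$ edges are partners of
prizes and all but $k$ vertices hold duds. This forces a $k$-clique.

Table~\ref{tab:compare} compares the two proofs. The only outside results we
use are the NP-completeness of Clique and, for membership in NP, the
polynomial-time solvability of linear programs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Aziz et al.~\cite{AGMW} & This paper\\
\midrule
Reduction from & Exact Cover by 3-Sets & Clique\\
Kinds of agents & three & two\\
Kinds of objects & four, three of them subdivided & three\\
Number of objects & $3n$ & $2n$\\
Backward direction & six observations, & three observations,\\
 & the first with four cases & no cases\\
\bottomrule
\end{tabular}
\caption{The two reductions. Each covers all three notions of
envy-freeness.}
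\label{tab:compare}
\end{table}

\section{Related work}

Bouveret et al.~\cite{BEL} studied strict rankings. In the present
terminology, they proved that the existence problem is NP-complete for SD
envy-freeness and polynomial-time solvable for weak SD envy-freeness. The
problem for possible envy-freeness is also easy under strict
rankings~\cite{AGMW}, so a common reduction has to use ties. To our
knowledge, the reduction in~\cite{AGMW} is the only earlier one given for
all three notions.

The closest simplification is due to Hosseini et al.~\cite{HSVWX}. They
reprove a corollary of the theorem, the hardness of envy-freeness for $0/1$
utilities, by a short reduction from Equitable Coloring. That reduction
needs unapproved objects to be worthless, and it does not give the ordinal
theorem: in its intended solution an edge agent holds one object, which is
strictly SD dominated by any color class containing an endpoint of his edge
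and a second vertex. Hosseini, Mammadov, and W\k{a}s~\cite{HMW} deal with
objects that are never worthless in the setting of weakly lexicographic
preferences. They build on~\cite{AGMW,HSVWX} and report that this feature
makes their construction more intricate. Both hardness results follow from
our instances (Corollary~\ref{cor:cardinal}).

Two of our ingredients are borrowed. Objects approved by many agents, which
fix an agent's satisfaction and so restrict what other bundles may contain,
appear in~\cite{AGMW,HSVWX}. The search for many objects that are liked by
few agents underlies the hardness of minimizing the number of envious agents
in house allocation. It is used by Kamiyama et al.~\cite{KMS}, who reduce
from Minimum Coverage, and by Madathil et al.~\cite{MMS}, who reduce from
Clique. There a bound on the number of envious agents is part of the input.
What we add is the pairing with prizes and duds, which enforces such a bound
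while allowing no envy at all.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $O$ of $m$ objects. Agent $i$ has
a complete and transitive preference $\succsim_i$ over $O$, with equivalence
classes $E_i^1,\dots,E_i^{q_i}$ from best to worst. Write
$T_i^\ell=E_i^1\cup\dots\cup E_i^\ell$. An \emph{assignment} $p$ partitions
$O$ into bundles $p(i)$, $i\in N$. Thus assignments are discrete and
complete.

For $A,B\subseteq O$, we write $A\sd B$ if
$|A\cap T_i^\ell|\ge|B\cap T_i^\ell|$ for every $\ell$, and $A\ssd B$ if
moreover one of these inequalities is strict.

The \emph{responsive set extension} ranks $A$ weakly above $B$ if there is
an injection $f\colon B\to A$ with $f(o)\succsim_i o$ for all $o\in B$. This
is the same relation as $\sd$. Indeed, such an injection maps
$B\cap T_i^\ell$ into $A\cap T_i^\ell$. Conversely, if $A\sd B$, we may map
the $j$-th best object of $B$ to the $j$-th best object of $A$.

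The objects are goods. An additive utility function $u$ is \emph{consistent}
with $\succsim_i$ if it gives each object of $E_i^\ell$ a value $x_\ell$,
where $x_1>\dots>x_{q_i}>0$. With $x_{q_i+1}=0$ we have
$u(A)=\sum_\ell (x_\ell-x_{\ell+1})\,|A\cap T_i^\ell|$. All coefficients are
positive, so
\begin{equation}\label{eq:util}
A\sd B\ \Rightarrow\ u(A)\ge u(B),
\qquad
A\ssd B\ \Rightarrow\ u(A)>u(B).
\end{equation}

If $i$ has two equivalence classes, we say that he \emph{likes} the objects
in $E_i^1$. For such an agent,
\begin{equation}\label{eq:two}
A\sd B\iff |A|\ge|B|\ \text{ and }\ |A\cap E_i^1|\ge|B\cap E_i^1|.
\end{equation}

\section{Fairness concepts and their relations}

Following~\cite{AGMW}, an assignment $p$ is
\begin{enumerate}
\item \emph{SD envy-free} if $p(i)\sd p(j)$ for all $i,j$;
\item \emph{possible envy-free} if every agent $i$ has a consistent utility
function $u_i$ with $u_i(p(i))\ge u_i(p(j))$ for all $j$;
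\item \emph{weak SD envy-free} if there are no $i,j$ with $p(j)\ssd p(i)$;
\item \emph{possible completion envy-free} if every agent $i$ has a weak
order on bundles that preserves the weak and the strict comparisons of his
responsive set extension and ranks $p(i)$ weakly above every $p(j)$.
\end{enumerate}
The following relations are known~\cite{AGMW}. We prove them to keep the
paper self-contained.

\begin{lemma}\label{lem:relations}
SD envy-freeness implies possible envy-freeness, which implies weak SD
envy-freeness. The last is equivalent to possible completion envy-freeness.
\end{lemma}
\begin{proof}
The two implications follow from~\eqref{eq:util}. A possible completion
envy-free assignment is weak SD envy-free because strict comparisons are
preserved. For the converse, fix $i$ and a consistent $u$. Give a bundle $A$
the score $u(A)$, plus a bonus of $u(O)$ if $A\sd p(i)$. By~\eqref{eq:util},
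the scores preserve weak and strict SD comparisons. If $p$ is weak SD
envy-free, each $p(j)$ either gets no bonus or is SD equivalent to $p(i)$,
so it does not outscore $p(i)$.
\end{proof}

\section{Computational complexity}

We first note that all the existence problems belong to NP.

\begin{remark}\label{rem:np}
A given assignment can be tested for SD envy-freeness and weak SD
envy-freeness by counting. After scaling utilities, possible envy-freeness
asks for each agent $i$ whether the inequalities
\[
x_\ell\ge x_{\ell+1}+1\quad(1\le\ell\le q_i),
\qquad
u(p(i))\ge u(p(j))\quad(j\in N)
\]
have a solution with $x_{q_i+1}=0$. They are linear in $x$ with integer
coefficients, and the feasibility of such a system can be decided in
polynomial time~\cite{Kha}.
\end{remark}

\begin{theorem}\label{th:main}
It is NP-complete to decide whether there is an assignment that is
\begin{enumerate}
\item weak SD envy-free (equivalently, possible completion envy-free),
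\item possible envy-free, or
\item SD envy-free.
\end{enumerate}
Each of the three problems remains NP-complete when $m=2n$ and every agent
has two equivalence classes.
\end{theorem}

\begin{proof}
Remark~\ref{rem:np} gives membership in NP. We reduce from Clique, the
NP-complete problem of deciding whether a simple graph has $k$ pairwise
adjacent vertices~\cite{Karp}. We may assume that $k$ is at least $6$ and at
most the number of vertices.

Let $t=\binom k2$, and let $h$ be the number of edges. Add $t+h$ isolated
edges, each on two new vertices, which does not change the answer. Call the
result $G=(V,E)$, so that $|E|=t+2h$, and put $z=|V|-k>0$.

The objects are the edges of $G$, $z$ \emph{duds}, and $z+t$ \emph{prizes}.
The agents are the vertices of $G$ and $t-k+h$ \emph{collectors}. Thus
$n=z+t+h$ and $m=2n$. The preferences are:
\begin{itemize}
\item a vertex likes the prizes and its incident edges;
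\item a collector likes the prizes and all edges.
\end{itemize}
The construction takes polynomial time. By Lemma~\ref{lem:relations}, it
suffices to turn a $k$-clique into an SD envy-free assignment, and a weak SD
envy-free assignment into a $k$-clique.

\medskip\noindent\emph{From a clique to an assignment.}
Let $K$ be a $k$-clique. Pair each of the $z$ duds and each of the $t$ edges
of $K$ with a prize. Of the other $2h$ edges at least $h$ are isolated, so
we can split them into $h$ pairs of disjoint edges. Give the $z$ pairs with
duds to the $z$ vertices outside $K$. Order $K$ cyclically, and give each of
its vertices the pair containing the edge to its successor. Give the
remaining pairs to the collectors, one each.

The collectors and the vertices of $K$ like both of their objects. A vertex
outside $K$ likes his prize, and likes at most one object of any pair.
By~\eqref{eq:two}, the assignment is SD envy-free.

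\medskip\noindent\emph{From an assignment to a clique.}
Let $p$ be weak SD envy-free.
\begin{enumerate}[label=(\alph*)]
\item \emph{Every bundle is a pair.}
Let $S$ be the set of agents with at most one object, and suppose $i\in S$.
A bundle of two or more objects that includes an object liked by $i$ would
strictly dominate $p(i)$. So all objects liked by $i$ are held within $S$,
and there are at most $|S|$ of them. A collector likes $2n-z>n$ objects, so
$S\subseteq V$. But every agent likes the $z+t>|V|$ prizes, so $S$ is empty.
Since $m=2n$, the claim follows.

\item \emph{A holder of a dud likes exactly one object of his own pair, and
at most one object of any pair.}
By (a) and~\eqref{eq:two}, no pair contains more objects that he likes than
his own does. His own contains at most one because of the dud, and at least
one because some pair contains a prize.

\item \emph{The agents without duds form a set containing a $k$-clique.}
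By (b), the duds have $z$ distinct holders, and no pair consists of two
prizes. Hence at least $t$ of the $z+t$ prizes are paired with edges. By (b)
again, no holder of a dud likes any of these edges. So the $z$ holders are
vertices, and none is an endpoint of one of these edges. The other $k$
vertices therefore span $t=\binom k2$ edges and form a clique.\qedhere
\end{enumerate}
\end{proof}

\section{Extensions}

The proof applies unchanged to every fairness notion that lies between SD
envy-freeness and weak SD envy-freeness. This includes envy-freeness for any
weak orders on bundles that preserve the weak and strict comparisons of the
responsive set extension. The same instances also handle $0/1$ utilities,
which are not consistent in our sense. We thereby recover the hardness
results of~\cite{AGMW,HSVWX} for $0/1$ utilities and of~\cite{HMW} for
weakly lexicographic preferences.

\begin{corollary}\label{cor:cardinal}
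Deciding the existence of an envy-free assignment is NP-complete, even if
$m=2n$, for
\begin{enumerate}
\item additive utilities with values in $\{a,b\}$, for any fixed rationals
$a>b\ge0$;
\item weakly lexicographic preferences with two classes, where an agent
compares bundles first by the number of liked objects and then by the number
of other objects.
\end{enumerate}
\end{corollary}
\begin{proof}
Membership in NP is clear. In the instance above, give liked objects the
value $a$ and other objects the value $b$. The preferences in (ii) are
represented by $a=m$ and $b=1$. If $b>0$, then by~\eqref{eq:util}
envy-freeness lies between SD envy-freeness and weak SD envy-freeness, and
we are done.

Let $b=0$. An SD envy-free assignment is still envy-free, so it remains to
turn an envy-free assignment into an SD envy-free one. Set the duds aside.
There are $r=t-k+h$ collectors, and $r>k$ because $k\ge6$. The number of
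remaining objects is $2n-z=n+r+k<n+2r$. Every agent holds at least one of
them, since he likes the prizes. If some agent held three or more, so would
every collector, and this would take at least $n+2r$ objects. Hence every
agent holds one or two, and exactly $z$ agents hold one. Give a dud to each
of these $z$ agents. No utility changes and all bundles become pairs, so the
assignment is SD envy-free by~\eqref{eq:two}.
\end{proof}

\section{Conclusions}

One reduction from Clique shows that all three ordinal notions of
envy-freeness are NP-complete to achieve. The proof is short because
incomparability is removed at the outset: a count shows that all bundles are
pairs, and an agent with two equivalence classes can compare any two pairs.

For SD envy-freeness, neither restriction in Theorem~\ref{th:main} can be
tightened. This notion forces bundles of equal size, so $n$ must divide $m$.
If every agent has a single equivalence class, divisibility is also
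sufficient. If $m=n$, the problem is to match every agent to one of his most
preferred objects, which takes polynomial time.

\end{document}
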